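\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Kncrit}{K_{\mathrm{crit},n}}
\newcommand{\Kcrit}{K_\mathrm{crit}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}

\title{A short proof that graphons capture the critical coupling\\ of large random Kuramoto networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bramburger and Holzer asserts that a saddle-node bifurcation to synchrony in the graphon Kuramoto model reappears in large networks converging to the graphon. We give a short proof that needs no center manifolds, semigroups or spectral perturbation theory. A rank-one feedback on the coupling turns the bifurcation diagram into the preimage of a line under a local diffeomorphism, and two elementary inequalities make the inverse function theorem uniform in the size of the network. The statement requires one correction. For arbitrary deterministic networks it is false as printed, and we give a counterexample. It becomes true when uniform convergence of the degrees is replaced by uniform convergence of the local order parameter. This holds almost surely for the random networks for which the theorem was designed, so for these we obtain the full conclusion with no added assumption.
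\end{abstract}

\section{Introduction}

Oscillators with different natural frequencies can lock to a common rhythm once they are coupled strongly enough. The standard setting for this phenomenon is the Kuramoto model \cite{kuramoto}
\begin{equation}\label{Kuramoto}
    \dot\theta_j = \omega_j + \frac{K}{n}\sum_{k=1}^n A_{j,k}\sin(\theta_k-\theta_j), \qquad j=1,\dots,n,
\end{equation}
with frequencies $\omega_j\in[-1,1]$, symmetric edge weights $A_{j,k}\in[0,1]$ and coupling strength $K$. A solution is \emph{synchronous} if all phases advance at the same speed, and the value of $K$ at which such solutions appear is the \emph{critical coupling}; see \cite{dorfler}. For large $n$ one hopes to read this value off the continuum model
\begin{equation}\label{Continuum}
    \frac{\partial\theta}{\partial t} = \Omega(x) + K\int_0^1 W(x,y)\sin(\theta(y,t)-\theta(x,t))\dd y.
\end{equation}
Ermentrout \cite{ermentrout} did so for $W\equiv1$, and Medvedev \cite{medvedev} justified continuum limits on graphs over finite times. Bramburger, Holzer and Williams \cite{BHW} studied the passage of nondegenerate steady states from the continuum to finite networks.

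The main theorem of Bramburger and Holzer \cite[Theorem~3.3]{BH} makes the same passage for saddle-node bifurcations. Their argument builds center manifolds for the continuum and for each network. It tracks the critical eigenpair, bounds resolvents, semigroups and cut-offs uniformly in $n$, and finally shows that the resulting solutions are step functions. We know of no other proof. In this paper we do the following.
\begin{enumerate}
    \item We prove the theorem from one linear estimate, the contraction principle and two differentiations. The proof is all of Section~\ref{sec:Proof}, and it imports nothing from \cite{BH,BHW}. It also gives an error bound and the companion result \cite[Theorem~3.2]{BH}.
    \item We correct the statement. Its printed hypotheses do not imply its conclusion (Proposition~\ref{prop:Counter}), so we assume that the local order parameter converges uniformly. This is automatic, almost surely, for the random networks of \cite{BH}. For any other sequence allowed there, it can be arranged by changing the edges at $o(n)$ vertices.
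\end{enumerate}

Several ingredients are classical. The parametrization of solutions through a fold, with its exchange of stability, goes back at least to Crandall and Rabinowitz \cite{CR}. Approximating folds by a uniform inverse function theorem is the method of Brezzi, Rappaz and Raviart \cite{BRR} and of Descloux and Rappaz \cite{DR}. Removing a fold by feeding the state back into the parameter is a device of control-based continuation \cite{SMK,BS}. Using symmetry to move an operator bound from one norm to another is in the spirit of Lax \cite{lax}. Splitting the linearization into a multiplication and an integral operator, so as to upgrade integral bounds to uniform ones, is already done in \cite{BH,BHW}. What we add is a combination of these ideas in which the networks are compared with the graphon in $L^1$, where the cut norm applies directly. Among recent related works, \cite{xing} treats a pitchfork bifurcation of opinion dynamics on sampled graphs, and \cite{arches} follows a Kuramoto saddle-node at fixed $n$ as one edge weight varies.

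Section~\ref{sec:Graphons} fixes notation for graphons and Section~\ref{sec:Results} states the results. Section~\ref{sec:ER} contains an explicit example and the counterexample. The two theorems are proved in Sections~\ref{sec:Proof} and~\ref{sec:Persistence}, which do not depend on Section~\ref{sec:ER}. Section~\ref{sec:Discussion} closes with a discussion, and the appendices verify the hypotheses for sampled and for modified networks.

\section{Graphons}\label{sec:Graphons}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$; see \cite{lovasz}. It defines the operator $Tg(x)=\int_0^1W(x,y)g(y)\dd y$ and the degree function $d_W=T1$. The cut norm of a bounded kernel $U$ is $\|U\|_\square=\sup_{E,E'}|\int_{E\times E'}U|$, the supremum being over measurable subsets of $[0,1]$. Splitting bounded real functions $g,h$ into positive and negative parts and integrating over level sets gives
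\begin{equation}\label{Cut}
    \bigg|\int_0^1\!\!\int_0^1 U(x,y)g(x)h(y)\dd y\dd x\bigg|\le4\|U\|_\square\|g\|_\infty\|h\|_\infty.
\end{equation}
The proofs of the two theorems use no other property of the cut norm.

Let $I_j^n=[(j-1)/n,j/n)$, with the last interval closed. We identify vectors in $\mathbb{R}^n$ with step functions on these intervals, and write $P_n$ for averaging over each interval. The frequencies in \eqref{Kuramoto} then form a step function $\Omega_n$, and the weights form a step graphon $W_n$ with operator $T_n$.

The random networks of \cite{BH} are obtained as follows. Let $x_1\le\dots\le x_n$ be $n$ independent uniform points of $[0,1]$ put in order, or else draw each $x_j$ independently and uniformly from $I_j^n$. Set $\omega_j=\Omega(x_j)$ and $A_{j,j}=0$. In the weighted graph $\mathbb{H}(n,W)$ one takes $A_{j,k}=W(x_j,x_k)$ for $j\ne k$. In the simple graph $\mathbb{G}(n,W)$ the edges are present independently with these probabilities. We call all of these \emph{sampled networks}.

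\section{Main Results}\label{sec:Results}

Our two hypotheses are those of \cite{BH}. The first describes the convergence of the networks.

\begin{hyp}\label{hyp:Conv}
The function $\Omega:[0,1]\to[-1,1]$ is continuous, and the graphon $W$ is such that $x\mapsto W(x,\cdot)$ is continuous from $[0,1]$ to $L^1$. Moreover,
\[
    \|\Omega_n-\Omega\|_\infty\to0,\qquad \|W_n-W\|_\square\to0,\qquad \|d_{W_n}-d_W\|_\infty\to0.
\]
\end{hyp}

In particular, $T$ maps bounded functions to continuous ones. We keep the degree condition for comparison with \cite{BH}, but never use it. Its role is taken by the following condition at the synchronous profile $u^*$ under study:
\begin{equation}\label{Z}
    \|T_n\ee^{\ii u^*}-T\ee^{\ii u^*}\|_\infty\to0. \tag{Z}
\end{equation}
The function $T\ee^{\ii u^*}$ is the \emph{local order parameter} \cite{ROH}, and the degree condition is \eqref{Z} for a constant profile. The next lemma, proved in Appendix~\ref{app:Sampling}, shows that \eqref{Z} is no restriction for sampled networks.

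\begin{lem}\label{lem:Sampling}
Let $\Omega$ and $W$ have the continuity properties in Hypothesis~\ref{hyp:Conv}. Almost surely, sampled networks satisfy Hypothesis~\ref{hyp:Conv}, and satisfy \eqref{Z} for every continuous $u^*$.
\end{lem}

Write $\langle g,h\rangle=\int_0^1gh$ and $\Delta u(x,y)=u(y)-u(x)$, and put
\[
    S(u)(x)=\int_0^1W(x,y)\sin\Delta u\dd y,\qquad \overline\Omega=\int_0^1\Omega,\qquad f=\Omega-\overline\Omega.
\]
Define $S_n$, $\omega_n^*$ and $f_n=\Omega_n-\omega_n^*$ in the same way from $W_n$ and $\Omega_n$. Synchronous solutions $\theta=\omega t+u$ of \eqref{Continuum} and \eqref{Kuramoto} are the zeros of
\[
    F(u,\omega,K)=\Omega-\omega+KS(u),\qquad G_n(u,\omega,K)=\Omega_n-\omega+KS_n(u),
\]
where in $G_n$ the profile $u$ is a step function. By the symmetry of the kernels, $S(u)$ and $S_n(u)$ have mean zero, which forces $\omega=\overline\Omega$ and $\omega=\omega_n^*$ respectively. Adding a constant to $u$ changes nothing. We therefore work in the space $X$ of continuous functions of mean zero and in the $(n-1)$-dimensional space $X_n$ of step functions of mean zero, both with the supremum norm.

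A solution is \emph{stable} if the spectrum of its linearization on $X$, or on $X_n$, lies in the open left half-plane. Errors are measured by
\[
    \varepsilon_n=\|\Omega_n-\Omega\|_\infty+\|W_n-W\|_\square+\|(T_n-T)\ee^{\ii u^*}\|_\infty+\|P_nu^*-u^*\|_\infty,
\]
which tends to zero under Hypothesis~\ref{hyp:Conv} and \eqref{Z}. Note that $|\omega_n^*-\overline\Omega|\le\varepsilon_n$.

\begin{thm}\label{thm:Persistence}
Assume Hypothesis~\ref{hyp:Conv}. Let $K>0$ and $u^*\in X$ satisfy $F(u^*,\overline\Omega,K)=0$ and \eqref{Z}, and suppose that $DS(u^*)$ is invertible on $X$. For all large $n$ there is $u_n^*\in X_n$ with $G_n(u_n^*,\omega_n^*,K)=0$ and $\|u_n^*-u^*\|_\infty=O(\varepsilon_n)$. If $u^*$ is stable, then so is $u_n^*$ for all large $n$.
\end{thm}

The second hypothesis describes a saddle-node bifurcation of the continuum model.

\begin{hyp}\label{hyp:SN}
There are $\Kcrit>0$ and $u^*\in X$ with $F(u^*,\overline\Omega,\Kcrit)=0$ such that:
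\begin{enumerate}
    \item[i)] Zero is an algebraically simple eigenvalue of $DS(u^*):X\to X$, with eigenfunction $v^*$. The rest of the spectrum lies in the left half-plane, at a positive distance from the imaginary axis.
    \item[ii)] We have $\langle f,v^*\rangle\ne0$ and
    \[
        \frac{1}{\langle f,v^*\rangle}\int_0^1\!\!\int_0^1W(x,y)\sin(\Delta u^*)(\Delta v^*)^2v^*(x)\dd y\dd x<0.
    \]
\end{enumerate}
\end{hyp}

\begin{thm}\label{thm:Bifurcation}
Assume Hypotheses~\ref{hyp:Conv} and~\ref{hyp:SN} and condition \eqref{Z}. There is a $\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}
    \item There are $\Kncrit>0$ and $u_n^*\in X_n$ with $G_n(u_n^*,\omega_n^*,\Kncrit)=0$ and
    \[
        \|u_n^*-u^*\|_\infty+|\omega_n^*-\overline\Omega|+|\Kncrit-\Kcrit|=O(\varepsilon_n).
    \]
    \item Two branches of zeros of $G_n$ emanate from this point and exist for all $K\in[\Kncrit,\Kcrit+\delta]$. They are smooth functions of $\sqrt{K-\Kncrit}$, and are distinct for $K>\Kncrit$.
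    \item Every zero of $G_n$ with $\|u-u_n^*\|_\infty<\delta$ and $|K-\Kcrit|<\delta$ lies on these branches, up to adding a constant to $u$. In particular, there is no such zero with $K\in(\Kcrit-\delta,\Kncrit)$.
\end{enumerate}
\end{thm}

These statements contain all the conclusions of \cite[Theorems~3.2 and~3.3]{BH}. Lemma~\ref{lem:Sampling} removes the added condition for random networks.

\begin{cor}\label{cor:Random}
For sampled networks, Theorems~\ref{thm:Persistence} and~\ref{thm:Bifurcation} hold almost surely without assuming \eqref{Z} or the three limits in Hypothesis~\ref{hyp:Conv}.
\end{cor}

\begin{rmk}\label{rmk:Necessary}
Multiplying by $\ee^{-\ii u^*(x)}$ shows that \eqref{Z} is equivalent to the two limits
\begin{equation}\label{Zparts}
    \|S_n(u^*)-S(u^*)\|_\infty\to0,\qquad \sup_x\bigg|\int_0^1(W_n-W)(x,y)\cos\Delta u^*\dd y\bigg|\to0.
\end{equation}
The first is a consequence of the conclusion of either theorem, so no proof can avoid it. Indeed, if zeros $(u_n,\omega_n^*,K_n)$ of $G_n$ converge uniformly to $(u^*,\overline\Omega,K)$, then $S_n(u_n)=-f_n/K_n\to S(u^*)$, while $\|S_n(u_n)-S_n(u^*)\|_\infty\le2\|u_n-u^*\|_\infty$. The proof of \cite[Lemma~5.3]{BH} deduces this limit from degree convergence, citing \cite[Lemma~4.7]{BHW}. That deduction fails for the networks of \S\ref{sec:Counter}.
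\end{rmk}

Under Hypothesis~\ref{hyp:Conv} alone, only a vanishing fraction of the vertices can violate \eqref{Z}. The following is proved in Appendix~\ref{app:Repair}.

\begin{prop}\label{prop:Repair}
Assume Hypothesis~\ref{hyp:Conv} and let $u^*\in X$. After a suitable change of the weights of the edges at $o(n)$ vertices, both Hypothesis~\ref{hyp:Conv} and \eqref{Z} hold.
\end{prop}

\section{Applications to Erd\H{o}s--R\'enyi Networks}\label{sec:ER}

In this section $W\equiv\frac12$. We first verify Hypothesis~\ref{hyp:SN} exactly for one member of the family of solutions studied in \cite{ermentrout,MS}. We then use it to show that \eqref{Z} cannot be omitted.

\subsection{An Explicit Saddle-Node Bifurcation}\label{sec:Example}

Choose $\alpha\in(\pi/3,\pi/2)$ with $\int_0^\alpha(\sec\phi-2\cos\phi)\dd\phi=0$. This is possible because the integral equals $\log(2+\sqrt3)-\sqrt3<0$ at $\pi/3$ and tends to $+\infty$ at $\pi/2$. Put
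\[
    u^*(x)=\alpha(2x-1),\quad c=\cos u^*,\quad s=\sin u^*,\quad R=\int_0^1c=\frac{\sin\alpha}{\alpha},\quad \Omega=s,\quad \Kcrit=\frac2R.
\]
By the choice of $\alpha$ we have $\int_0^11/c=2R$ and $\int_0^1s^2/c=R$. Since $S(u^*)=-Rs/2$, the profile $u^*$ is synchronous at $\Kcrit$, and
\[
    2DS(u^*)v=\langle c,v\rangle c+\langle s,v\rangle s-Rcv.
\]
The functions $1$ and $v^*=s/c\in X$ lie in the kernel and are orthonormal in $L^2(c\dd x/R)$. Bessel's inequality in that space says that $\langle DS(u^*)v,v\rangle\le0$, with equality only on their span.

On $C([0,1])=\mathbb{R}\oplus X$, the operator $DS(u^*)$ is a finite-rank perturbation of multiplication by $-Rc/2<0$. Outside the range of that function, its spectrum therefore consists of isolated eigenvalues of finite multiplicity. They are real and semisimple by symmetry, and nonpositive by the inequality above. This proves Hypothesis~\ref{hyp:SN}(i).

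For (ii), we have $\langle f,v^*\rangle=R>0$ and $\sin\Delta u^*=c(x)c(y)\Delta v^*$. Symmetrizing in $x$ and $y$, the double integral equals $-\frac14\iint c(x)c(y)(\Delta v^*)^4<0$. By Corollary~\ref{cor:Random}, the networks $\mathbb{G}(n,\frac12)$ with these frequencies almost surely have saddle-node bifurcations at $\Kncrit\to2\alpha/\sin\alpha$.

\subsection{A Counterexample with Convergent Degrees}\label{sec:Counter}

Keep these data, and let $\omega_j=\Omega(j/n)$ and $A_{j,k}=\frac12$ for $j,k<n$. Join the last oscillator with weight $1$ to those $k<n$ with $k/n\notin[\frac14,\frac34]$, and to no others. Then $\|W_n-W\|_\square\le1/n$ and $d_{W_n}=\frac12+O(1/n)$ uniformly. The last oscillator has the right degree, but its neighbors pull in conflicting directions.

\begin{prop}\label{prop:Counter}
These networks satisfy Hypotheses~\ref{hyp:Conv} and~\ref{hyp:SN}. Nevertheless, there is a $\gamma>0$ such that for all large $n$ they have no synchronous solution at all with $0\le K\le\Kcrit+\gamma$.
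\end{prop}

\begin{proof}
The hypotheses were checked above. If the second claim fails, then along a subsequence there are solutions $u_n$ at couplings $K_n\to K\in[0,\Kcrit]$. Shift the phases so that $r_n=\int_0^1\ee^{\ii u_n}$ is real and nonnegative, and pass to a further subsequence with $r_n\to r$. With $\kappa=Kr/2$, the first $n-1$ equations give $\kappa\sin u_n-s\to0$ uniformly outside $I_n^n$. Hence $\kappa>0$ and $r=2\kappa/K\ge\kappa R$, and
\[
    \int_0^1\frac{1-\cos(u_n-u^*)}{c}=2R-r_n-\int_0^1\frac sc\sin u_n\ \longrightarrow\ 2R-r-\frac R\kappa\le R\Big(2-\kappa-\frac1\kappa\Big)\le0.
\]
The integrand on the left is nonnegative, so $\ee^{\ii u_n}\to\ee^{\ii u^*}$ in $L^2$. In the limit, the equation of the last oscillator now requires
\begin{equation}\label{Last}
    \sin\alpha\le\frac2R\bigg|\int_{[0,1]\setminus[\frac14,\frac34]}\ee^{\ii u^*}\bigg|=2-\sec\frac\alpha2.
\end{equation}
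But for $\alpha\in[\pi/3,\pi/2)$ we have $\sin\alpha+\sec\frac\alpha2\ge\frac{\sqrt3}{2}+\frac{2}{\sqrt3}>2$.
\end{proof}

Thus \cite[Theorem~3.3]{BH} is false for general step graphons satisfying its hypotheses, whichever norm is used to compare profiles. The same construction with $\alpha=\pi/3$ and $K=2/R$ shows that Theorem~\ref{thm:Persistence} also fails without \eqref{Z}. In that case $\int_0^1s^2/c<R$, so Bessel's inequality makes $DS(u^*)$ invertible on $X$, while solutions converging to $u^*$ would again give \eqref{Last}.

\section{Proof of Theorem~\ref{thm:Bifurcation}}\label{sec:Proof}

Throughout this section Hypothesis~\ref{hyp:Conv} and \eqref{Z} are in force, and implied constants do not depend on $n$. On bounded functions the map $S$ is smooth, with
\[
    DS(u)v=\int_0^1W\cos(\Delta u)\Delta v\dd y,\qquad D^2S(u)[v,v]=-\int_0^1W\sin(\Delta u)(\Delta v)^2\dd y,
\]
and likewise for $S_n$. The operators $DS(u)$ and $DS_n(u)$ are symmetric for $\langle\cdot,\cdot\rangle$. In the supremum norm, the $k$th derivatives of $S$ and $S_n$ are bounded by $2^k$. Each of $\sin\Delta u$, $\cos\Delta u$ and $\Delta v$ is a sum of two products $g(x)h(y)$, so \eqref{Cut} gives
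\begin{equation}\label{Weak}
    \big\|(D^kS_n(u)-D^kS(u))[v,\dots,v]\big\|_1\le2^{k+3}\|W_n-W\|_\square\|v\|_\infty^k,\qquad k=1,2.
\end{equation}

We use the inverse function theorem in the following standard form.

\begin{lem}\label{lem:IFT}
Let $H$ be a smooth map of a finite-dimensional normed space to itself, with $\|D^2H\|\le4$ everywhere and $\|DH(a)^{-1}\|\le M$. Put $\eta=1/(8M)$. If $\|z-H(a)\|<\eta/(2M)$, then $H(u)=z$ has exactly one solution with $\|u-a\|\le\eta$. It is smooth in $z$, and satisfies $\|u-a\|\le2M\|z-H(a)\|$ and $\|DH(u)^{-1}\|\le2M$.
\end{lem}

\begin{proof}
On the ball $\|u-a\|\le\eta$ we have $\|I-DH(a)^{-1}DH(u)\|\le\frac12$. So $u\mapsto u-DH(a)^{-1}(H(u)-z)$ maps the ball into its interior and contracts by the factor $\frac12$. This gives existence, uniqueness and both bounds. Smoothness follows from the usual inverse function theorem.
\end{proof}

\subsection{A Uniform Linear Estimate}

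Write $(f\otimes f)v=\langle f,v\rangle f$. The main case of the next lemma is $\sigma=1$, $\lambda=0$; the others are used in Section~\ref{sec:Persistence}.

\begin{lem}\label{lem:Linear}
Let $\sigma\in\{0,1\}$ and $\lambda\in\mathbb{R}$, and suppose that $\cA=DS(u^*)-\sigma f\otimes f-\lambda$ is invertible on $X$, with inverse of norm $m$. Then
\begin{equation}\label{Dual}
    \|v\|_1\le2m\|\cA v\|_1\qquad\text{for every bounded $v$ of mean zero.}
\end{equation}
If $a_n\in X_n$ converges uniformly to $u^*$, then for large $n$ the operators $\cA_n=DS_n(a_n)-\sigma f_n\otimes f_n-\lambda$ are invertible on $X_n$, with inverses bounded uniformly in $n$.
\end{lem}

\begin{proof}
Let $g$ be continuous with $\|g\|_\infty\le1$ and mean $\bar g$. By symmetry,
\[
    \langle v,g\rangle=\langle v,g-\bar g\rangle=\langle\cA v,\cA^{-1}(g-\bar g)\rangle\le2m\|\cA v\|_1.
\]
Taking the supremum over $g$ proves \eqref{Dual}.

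Put $q=\lambda+\int_0^1W\cos\Delta u^*\dd y$ and $q_n=\lambda+\int_0^1W_n\cos\Delta a_n\dd y$. Then $\cA+q$ and $\cA_n+q_n$ are integral operators with kernels bounded by $5$, so
\begin{equation}\label{Split}
    \|\cA v+qv\|_\infty\le5\|v\|_1,\qquad \|\cA_nv+q_nv\|_\infty\le5\|v\|_1.
\end{equation}
The continuous function $q$ has no zero. Otherwise, unit vectors $v\in X$ with supports shrinking to that zero would have $\|\cA v\|_\infty\to0$ by \eqref{Split}, contradicting invertibility. Since $q_n\to q$ uniformly by \eqref{Zparts}, there is a $q_0>0$ with $|q_n|\ge q_0$ for large $n$.

By \eqref{Weak} and the uniform convergence of $a_n$ and $f_n$, we have $\|(\cA-\cA_n)v\|_1\le o(1)\|v\|_\infty$, where $o(1)$ does not depend on $v$. For $v\in X_n$, the bounds \eqref{Split} and \eqref{Dual} now give
\[
    q_0\|v\|_\infty\le\|\cA_nv\|_\infty+5\|v\|_1\le(1+10m)\|\cA_nv\|_\infty+o(1)\|v\|_\infty.
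\]
For large $n$ the last term can be absorbed on the left. As $X_n$ is finite-dimensional, this proves the lemma.
\end{proof}

\subsection{The Curve of Synchronous Solutions}

Assume Hypothesis~\ref{hyp:SN} from now on, and set
\[
    \cA=DS(u^*)-f\otimes f,\qquad w=\frac{v^*}{\langle f,v^*\rangle},\qquad\text{so that}\qquad \langle f,w\rangle=1,\quad \cA w=-f.
\]
The operator $\cA$ is invertible on $X$. Indeed, zero is an isolated simple eigenvalue of $DS(u^*)$, so $DS(u^*)$ and its rank-one perturbation $\cA$ are Fredholm of index zero. If $\cA v=0$, then $\langle f,v\rangle=-\langle w,\cA v\rangle=0$. Hence $DS(u^*)v=0$, so $v$ is a multiple of $w$, and $\langle f,v\rangle=0$ forces $v=0$.

Let $\mu=1/K$ and $\mu_*=1/\Kcrit$. We must solve $S_n(u)+\mu f_n=0$. Define $H_n:X_n\to X_n$ by
\[
    H_n(u)=S_n(u)+\big(\mu_*-\langle f_n,u-u^*\rangle\big)f_n.
\]
Then
\begin{equation}\label{Line}
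    S_n(u)+\mu f_n=H_n(u)+tf_n,\qquad\text{where}\quad t=\mu-\mu_*+\langle f_n,u-u^*\rangle.
\end{equation}
So the synchronous profiles, for all couplings at once, are found in the preimage under $H_n$ of the line through $f_n$.

Take $a_n=P_nu^*$. By Lemma~\ref{lem:Linear}, $\|DH_n(a_n)^{-1}\|\le M$ for large $n$, with $M$ independent of $n$. Also $\|H_n(a_n)\|_\infty=O(\varepsilon_n)$, by \eqref{Zparts} and $S(u^*)+\mu_*f=0$. Lemma~\ref{lem:IFT} therefore gives $\eta,\tau>0$, independent of $n$, with the following property. For large $n$ and $|t|\le\tau$, the equation $H_n(u)=-tf_n$ has exactly one solution $u_n(t)$ within distance $\eta$ of $a_n$. This solution is smooth in $t$, and by \eqref{Line} it solves $S_n(u)+\mu f_n=0$ with $\mu$ equal to
\[
    \mu_n(t)=\mu_*+t-\langle f_n,u_n(t)-u^*\rangle.
\]
Moreover,
\begin{equation}\label{Close}
    \|u_n(t)-u^*\|_\infty+|\mu_n(t)-\mu_*|=O(\varepsilon_n+|t|),\qquad \|DH_n(u_n(t))^{-1}\|\le2M.
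\end{equation}

\subsection{Locating the Fold}

Differentiating $H_n(u_n(t))=-tf_n$ twice gives
\begin{equation}\label{Derivatives}
    DH_n(u_n)u_n'=-f_n,\qquad DH_n(u_n)u_n''=-D^2S_n(u_n)[u_n',u_n'].
\end{equation}
Hence $u_n'$ and $u_n''$ are bounded in the supremum norm, uniformly in $n$ and $t$. Write $g\approx h$, for functions or for numbers, if $\|g-h\|_1=O(\varepsilon_n+|t|)$. By \eqref{Weak} and \eqref{Close}, the equations \eqref{Derivatives} become
\[
    \cA u_n'\approx-f=\cA w,\qquad \cA u_n''\approx-D^2S(u^*)[u_n',u_n'].
\]
The first relation and \eqref{Dual} give $u_n'\approx w$. Since both functions are uniformly bounded, also $(\Delta u_n')^2-(\Delta w)^2$ is $O(\varepsilon_n+|t|)$ in $L^1([0,1]^2)$, and so $\cA u_n''\approx-D^2S(u^*)[w,w]$. Therefore
\begin{align*}
    \mu_n'&=1-\langle f_n,u_n'\rangle\approx1-\langle f,w\rangle=0,\\
    \mu_n''&=-\langle f_n,u_n''\rangle\approx\langle\cA w,u_n''\rangle=\langle w,\cA u_n''\rangle\approx\int_0^1\!\!\int_0^1W\sin(\Delta u^*)(\Delta w)^2w(x)\dd y\dd x=:-2\beta.
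\end{align*}
The last integral is the quantity in Hypothesis~\ref{hyp:SN}(ii) divided by $\langle f,v^*\rangle^2$, so $\beta>0$. Shrink $\tau$, independently of $n$, so that for large $n$
\[
    \mu_n''\le-\beta\quad\text{and}\quad\mu_n\ge\mu_*/2\qquad\text{on }[-\tau,\tau].
\]
The three claims of the theorem now follow from this concavity.

\emph{Claim 1.} Since $\mu_n'(0)=O(\varepsilon_n)$, the function $\mu_n$ has a unique maximum, at a point $t_n=O(\varepsilon_n)$. Set $u_n^*=u_n(t_n)$ and $\Kncrit=1/\mu_n(t_n)$. The error bound is \eqref{Close}.

\emph{Claim 2.} The coupling $K=1/\mu_n(t)$ has a nondegenerate minimum at $t_n$, and has nonzero derivative elsewhere. For large $n$,
\[
    \mu_n(\pm\tau)\le\mu_n(t_n)-\tfrac12\beta(\tau-|t_n|)^2\le\mu_*-\tfrac14\beta\tau^2.
\]
So $K$ exceeds $\Kcrit+\delta$ at both endpoints if $\delta<\frac14\beta\tau^2\Kcrit^2$. On each side of $t_n$ we may therefore solve for $t$ as a smooth function of $\sqrt{K-\Kncrit}$, for all $K\in[\Kncrit,\Kcrit+\delta]$. The two resulting branches are distinct, because $H_n(u_n(t))=-tf_n$ and $f_n\ne0$ make $t\mapsto u_n(t)$ injective.

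\emph{Claim 3.} Take $\delta<\Kcrit/2$, and let $G_n(u,\omega,K)=0$ with $\|u-u_n^*\|_\infty<\delta$ and $|K-\Kcrit|<\delta$. Then $\omega=\omega_n^*$. After subtracting its mean, $u$ lies in $X_n$ within $2\delta$ of $u_n^*$. By \eqref{Line}, $H_n(u)=-tf_n$ with $t=O(\delta+\varepsilon_n)$. Fix $\delta$ so small that $|t|\le\tau$ and $\|u-a_n\|_\infty\le\eta$ for all large $n$. Uniqueness gives $u=u_n(t)$, and so $1/K=\mu_n(t)\le1/\Kncrit$. This completes the proof of Theorem~\ref{thm:Bifurcation}. \qed

\section{Proof of Theorem~\ref{thm:Persistence}}\label{sec:Persistence}

Here no feedback is needed. Let $H_n(u)=S_n(u)+f_n/K$ and $a_n=P_nu^*$, so that $\|H_n(a_n)\|_\infty=O(\varepsilon_n)$. Lemma~\ref{lem:Linear} with $\sigma=\lambda=0$ and Lemma~\ref{lem:IFT} with $z=0$ give the solution $u_n^*$ and the error bound.

For stability, let $b_n\in X_n$ be any sequence converging uniformly to $u^*$, and let $\lambda_n\in[-2,2]$ be the largest eigenvalue of the symmetric operator $DS_n(b_n)$ on $X_n$. Every limit point $\lambda$ of $(\lambda_n)$ lies in the spectrum of $DS(u^*)$ on $X$. Otherwise Lemma~\ref{lem:Linear} with $\sigma=0$ would bound $(DS_n(b_n)-\lambda)^{-1}$ uniformly, and keep $\lambda_n$ away from $\lambda$. If $u^*$ is stable, taking $b_n=u_n^*$ shows that $\lambda_n<0$ for large $n$. \qed

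\begin{rmk}
The same observation gives the exchange of stability in Theorem~\ref{thm:Bifurcation}. In the notation of Section~\ref{sec:Proof}, let $J(t)=DS_n(u_n(t))$ and $B(t)=J(t)-f_n\otimes f_n$ on $X_n$. By Hypothesis~\ref{hyp:SN}(i), the eigenvalues of $B(0)\le J(0)$ are at most $o(1)$. By \eqref{Close}, those of $B(t)$ have modulus at least $1/(2M)$. So for large $n$, $B(t)$ is negative definite at $t=0$, and by continuity for all $|t|\le\tau$. Thus $J(t)$ has at most one nonnegative eigenvalue, and \eqref{Derivatives} gives
\[
    \frac{\det J(t)}{\det B(t)}=1+\langle f_n,B(t)^{-1}f_n\rangle=\mu_n'(t).
\]
The branch $t<t_n$ is therefore stable, and the branch $t>t_n$ has exactly one unstable eigenvalue.
\end{rmk}

\section{Discussion}\label{sec:Discussion}

The proof separates two kinds of information about a network. The cut norm controls its linearization in $L^1$, and this is enough to compute the slope and curvature of the bifurcation diagram. Condition \eqref{Z} ensures that each individual oscillator can lock, and Proposition~\ref{prop:Counter} shows that one exceptional oscillator can otherwise delay the onset of synchrony. Of the two limits in \eqref{Zparts}, the first is necessary, while the second enters Theorem~\ref{thm:Bifurcation} only to keep $q_n$ away from zero.

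The proof of Theorem~\ref{thm:Bifurcation} uses Hypothesis~\ref{hyp:SN}(i) only through the fact that zero is an isolated simple eigenvalue, so it applies equally to folds of unstable solutions. It does not construct the invariant manifolds that appear in \cite{BH} as intermediate steps. Nor does it reach the bifurcations from the essential spectrum described there, for which the function $q$ in Lemma~\ref{lem:Linear} has a zero.

\appendix

\section{Proof of Lemma~\ref{lem:Sampling}}\label{app:Sampling}

Hoeffding's inequality \cite{hoeffding} states that a sum of $N$ independent random variables in $[-b,b]$ differs from its mean by more than $\ell$ with probability at most $2\exp(-\ell^2/(2Nb^2))$. We combine it with union bounds and the Borel--Cantelli lemma, and all limits below hold almost surely.

Let $\pi_n=x_j$ on $I_j^n$. The fraction of sample points in $[0,y]$ tends to $y$ for each rational $y$, so by monotonicity $\pi_n$ converges uniformly to the identity. Thus $g\circ\pi_n\to g$ uniformly for every continuous $g$, and in particular $\Omega_n\to\Omega$.

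Fix a bounded measurable function $h$ on $[0,1]^2$. Condition on one of the sample points before they are ordered, and apply Hoeffding's inequality to the other $n-1$. A union bound over the $n$ choices gives
\begin{equation}\label{Rows}
    \max_j\bigg|\frac1n\sum_{k\ne j}h(x_j,x_k)-\int_0^1h(x_j,y)\dd y\bigg|\to0.
\end{equation}

Consider first $\mathbb{H}(n,W)$. For continuous $g$, take $h=W(x,y)g(y)$. Since $Tg$ is continuous, \eqref{Rows} gives $\|T_ng-Tg\|_\infty\to0$. Next take $h=|W-V|$ with $V$ continuous. Since $x\mapsto\int_0^1h(x,y)\dd y$ is continuous, \eqref{Rows} gives $\limsup\|W_n-V\|_1\le\|W-V\|_1$. Letting $V$ approach $W$ in $L^1$ along a sequence shows that $\|W_n-W\|_\square\le\|W_n-W\|_1\to0$.

Given the sample points, the edges of $\mathbb{G}(n,W)$ are independent, and their means are the weights of $\mathbb{H}(n,W)$. The cut norm of a step kernel is attained on unions of steps. Take union bounds over the $n$ rows and over the $4^n$ pairs of vertex sets. The probabilities that the two models differ by more than a fixed amount, in $T_ng$ or in cut norm, are then at most $2n\ee^{-\gamma n}$ and $2\cdot4^n\ee^{-\gamma n^2}$ for some $\gamma>0$. So both limits hold for $\mathbb{G}(n,W)$ as well.

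Finally, $T_n$ and $T$ have norm at most one in the supremum norm. Convergence for a countable dense set of $g$ therefore gives $\|T_ng-Tg\|_\infty\to0$ for all continuous $g$ simultaneously. The choices $g=1$, $\cos u^*$ and $\sin u^*$ finish the proof. \qed

\medskip
The same proof covers the grid $x_j=j/n$ when $W$ is continuous or is a piecewise continuous function of $|x-y|$. For the functions $h$ used above, \eqref{Rows} is then the uniform convergence of Riemann sums.

\section{Proof of Proposition~\ref{prop:Repair}}\label{app:Repair}

Let $g=\ee^{\ii u^*}$ and $h_n=T_ng-P_nTg=P_n(T_n-T)g$. By \eqref{Cut}, $\gamma_n=\|h_n\|_1\to0$. Call a vertex $j$ exceptional if $|h_n|>\sqrt{\gamma_n}$ on $I_j^n$. There are at most $n\sqrt{\gamma_n}$ such vertices. Whenever $j$ or $k$ is exceptional, replace $A_{j,k}$ by the mean of $W$ over $I_j^n\times I_k^n$.

This changes $W_n$ by at most $2\sqrt{\gamma_n}$ in $L^1$. On the intervals of the other vertices, $T_ng$ and $T_n1$ change by at most $\sqrt{\gamma_n}$. On the exceptional intervals they become $P_nTP_ng$ and $P_nT1$, which converge uniformly to $Tg$ and $T1$. Hence Hypothesis~\ref{hyp:Conv} and \eqref{Z} hold for the modified networks. \qed

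\end{document}
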